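\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the completeness of the Moore-Seiberg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Funar and Gelca that the Moore-Seiberg equations present the groupoid of transformations of rigid structures on surfaces. The proof uses no Cerf theory, no cut systems and no presentation of a mapping class group of higher genus. We also show that the original list of equations needs two small amendments.
\end{abstract}

\tableofcontents

\section{Introduction}

A topological quantum field theory with corners computes the vector space of a surface from a rigid structure, that is, from a decorated decomposition into disks, annuli and pairs of pants. To know that the answer is well defined, one needs a complete set of moves between rigid structures and a complete set of relations among the moves. These were proposed by G.~Moore and N.~Seiberg \cite{MS} and put in topological form by K.~Walker \cite{Wa}. Their completeness is the main theorem of L.~Funar and R.~Gelca \cite{FG} and, in another formalism, of B.~Bakalov and A.~Kirillov Jr.\ \cite{BK}.

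The difficulty lies in showing that the complex of pants decompositions is simply connected. In \cite{FG} and in \cite{H2,HLS} this is done with Cerf theory: one lists the configurations of three saddles on a level and decomposes the resulting loops into elementary ones. The proof in \cite{BK} rests on the theorem of Hatcher and Thurston on cut systems \cite{HT}, for which a long elementary proof is given in \cite{Wj}. The proof in \cite{BP} rests on presentations of all the mapping class groups. The recent account \cite{BR} quotes the result on pants decompositions.

Our proof is based on two observations. First, making a hole in a surface with boundary preserves the simple connectivity of its complex. To see this one lets the hole travel in the universal cover, and the pentagon and the genus one hexagon appear when it crosses a curve. This settles genus $0$ and $1$. Second, three disjoint arcs based on one boundary circle span a surface of genus at most $1$. In higher genus they therefore miss a curve, and induction applies. No list of configurations is needed.

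Several ingredients are borrowed. The closest precedents for the first observation are Hatcher's treatment of genus one in \cite{H2}, where the hexagon arises from sliding a circle across a puncture, and the induction on the number of holes in \cite{BP}, carried out for the finite complex of dual graphs. The trees that arise from forgetting a puncture were described for the complex of curves in \cite{KLS}, following \cite{Har}. The passage from arcs to curves is Harer's \cite{Har}, and the surgery in Lemma~\ref{arcs} is Hatcher's \cite{H1}. Inductions that cut along curves are familiar from presentations of mapping class groups \cite{Be}; see also \cite{St} for the role of genus $\le1$. Lifting from pants decompositions to rigid structures is the plan of \cite{Wa,FG,BK}.

Section 2 states the theorem. The list of equations in \cite{FG} has to be amended in two places, and we show that the theorem is false without either amendment. Sections 3.1--3.4 treat pants decompositions. Sections 3.5--3.7 add the seams, numberings, disks and annuli, for all surfaces. From the literature we use only textbook surface topology \cite{FM}: geodesic representatives, change of coordinates, point pushing, the independence of Dehn twists about disjoint curves, and the curves and mapping classes of the smallest surfaces.

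\section{The Moore-Seiberg equations}

\subsection{Rigid structures and moves}

Surfaces are compact and oriented, with a base point on each boundary circle. The mapping class group $\mathcal M(\Sigma)$ fixes the boundary pointwise.

\begin{definition}
A \emph{rigid structure} on $\Sigma$ consists of the following data, up to isotopy fixing $\partial\Sigma$:
\begin{enumerate}
\item disjoint circles with base points, which cut $\Sigma$ into \emph{pieces}, each a disk, an annulus or a pair of pants;
\item in each piece, a vertex joined to the base points of the boundary circles by disjoint arcs, the \emph{legs} $e_1,\dots,e_k$, numbered counterclockwise;
\item an ordering of the pieces of each topological type.
\end{enumerate}
\end{definition}

The seams of \cite{FG} are the sides of a thin neighborhood of the legs. The components of $\partial\Sigma$ count as circles of the structure, and the circles of a piece are numbered as its legs are. The \emph{loop} $x_i$ of the leg $e_i$ runs along $e_i$, around its circle and back. In a pair of pants we orient the loops so that $x_1x_2x_3=1$. We specify legs by their homotopy classes. Multiplying all the legs of a piece on the left by one path merely moves the vertex.

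The moves are as follows.
\begin{itemize}
\item[$T$] is the Dehn twist about a circle. For the circle $i$ of a piece it is written $T_i$, and it replaces $e_i$ by $x_ie_i$.
\item[$R$] renumbers a pair of pants: $(e_1,e_2,e_3)\mapsto(e_3,e_1,e_2)$.
\item[$B$] (also written $B_{23}$) is the half twist $(e_1,e_2,e_3)\mapsto(e_1,x_2e_3,e_2)$.
\item[$F$] applies to two pairs of pants sharing a circle numbered $1$ in both. Shrinking the two legs that end on this circle gives a vertex with four legs, written $(f_1,f_2\,|\,f_3,f_4)$. The move splits this vertex the other way, into $(f_4,f_1\,|\,f_2,f_3)$. The new circle is again numbered $1$ on both sides.
\item[$S$] applies to a pair of pants whose circles $2$ and $3$ are glued together. It keeps $e_1$ and changes the loops $\alpha=x_2$, $\beta=e_3e_2^{-1}$ by $(\alpha,\beta)\mapsto(\alpha\beta\alpha^{-1},\alpha^{-1})$. This is the effect of the product of Dehn twists $t_\alpha t_\beta t_\alpha$.
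\item[$P$] transposes two consecutive pieces in the ordering.
\item[$A$] contracts an annulus to a circle, provided it is not the only piece of its component.
\item[$D$] applies to a pair of pants with a disk glued to its circle $3$. It erases this circle and the legs ending on it, and leaves an annulus, placed last in the ordering. If the disk is glued to the circle $i$, then $D$ means $DR^{3-i}$.
\end{itemize}
On a torus made of a single annulus, $S$ is defined by equation 5.d) below. Products are read from right to left, and superscripts name the pieces acted on.

\subsection{Main results}

The duality groupoid $\mathcal D$ has rigid structures as objects, and exactly one morphism between any two rigid structures on the same surface. Gluing of surfaces makes it a 2-groupoid. In a presentation of a 2-groupoid, moves and relations may be applied inside any larger surface, and moves with disjoint supports commute. We spell out these conventions, some of which are tacit in \cite{FG}, and refer to them as \emph{disjoint commutativity} (DC).
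\begin{itemize}
\item Moves on disjoint sets of pieces commute. A reordering commutes with any other kind of move, becoming the induced reordering of the new pieces.
\item A twist is supported in a thin collar of its circle. It is the same move from both sides, and it commutes with every move that does not erase or replace the circle. The twists about the two circles of an annulus are equal, and the twist about the boundary of a disk is trivial.
\end{itemize}

\begin{theorem}\label{main}
The 2-groupoid $\mathcal D$ is presented by the generators $T,R,B,F,S,P,A,D$ and the following relations.
\begin{enumerate}
\item On a pair of pants:\\
a) $T_1B=BT_1$, \ $T_2B=BT_3$, \ $T_3B=BT_2$;\\
b) $B^2=T_1T_2^{-1}T_3^{-1}$;\\
c) $R^3=1$;\\
d) $T_3(RB)^2=1$.
\item Inverses:\\
a) $P^{(12)}F^2=1$;\\
b) $T_3^{-1}B^{-1}S^2=1$.
\item The pentagon, the triangles and the hexagon:\\
a) $P^{(13)}R^{(2)}F^{(12)}R^{(2)}F^{(23)}R^{(2)}F^{(12)}R^{(2)}F^{(23)}R^{(2)}F^{(12)}=1$;\\
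b) $T_3^{(1)}(FB^{(1)})^3=1$; \qquad b$'$) $T_2^{(1)}(F^{-1}B^{(1)})^3=1$;\\
c) $B^{-1}T_3^{-2}ST_3^{-1}ST_3^{-1}S=1$;\\
d) $R^{(1)}(R^{(2)})^{-1}FS^{(1)}FB^{(2)}B^{(1)}=FS^{(2)}T_3^{(2)}(T_1^{(2)})^{-1}B^{(2)}F$.
\item Symmetric groups:\\
a) $P^2=1$;\\
b) $P^{(23)}P^{(12)}P^{(23)}=P^{(12)}P^{(23)}P^{(12)}$.
\item Disks and annuli. Here $E=AD$ removes a disk together with the adjacent pair of pants.\\
a) If two disks are glued to one pair of pants, the two moves $E$ are equal, up to reordering;\\
b) $EF=RE$, for a disk glued to the circle $2$ of the first pair of pants;\\
c) the contractions of two adjacent annuli commute;\\
d) $SD=DS$.
\end{enumerate}
\end{theorem}

Let $\Gamma(\Sigma)$ be the 2-complex whose vertices are the rigid structures on $\Sigma$. At each vertex it has an outgoing edge for each move that applies there, and a 2-cell for each relation that applies there, DC included. Theorem~\ref{main} is a restatement of the first assertion of the next theorem.

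\begin{theorem}\label{complex}
For every surface $\Sigma$, the complex $\Gamma(\Sigma)$ is connected and simply connected, and the action of $\mathcal M(\Sigma)$ on it is free.
\end{theorem}

\subsection{Remarks on the relations}\label{remarks}

One checks by substitution that the relations are closed paths. For instance $RB(e_1,e_2,e_3)=(e_2,e_1,x_2e_3)$ gives 1.d). If $y_1$ is the loop of $f_1$, then $FB^{(1)}$ and $F^{-1}B^{(1)}$ send $(f_1,f_2\,|\,f_3,f_4)$ to
\begin{equation}\label{FB}
(f_4,y_1f_2\,|\,f_1,f_3)\qquad\text{and}\qquad(f_1,f_3\,|\,f_4,y_1f_2),
\end{equation}
which gives 3.b) and 3.b$'$). Relation 3.a) runs through the five splittings of a vertex with five legs. In 3.d), start from $(f,e\,|\,\beta e,g)$, where $f$ and $e$ have loops $y$ and $\alpha$. Both sides give $(\beta\alpha\beta^{-1}e',g\,|\,f,e')$, where $e'$ has loop $\beta^{-1}$. The two $S$-moves replace the same curve $\alpha$ by the curves $y\beta^{-1}$ and $\beta$, which are the two circles of the final structure.

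Group 5 is that of \cite{FG}, with the numberings made explicit. There are two real differences from the list in the arXiv version of \cite{FG}. Relation 1.d) replaces the braid relation between $B$ and $RBR^{-1}$, which is too weak to present the mapping class group of a pair of pants. Relation 3.b$'$) is added; its counterpart is present in \cite{MS,BK}.

Both amendments are necessary. On a planar surface, label each circle by its class in $H=H_1(\Sigma;\mathbb Z/2)$. Give the twist about a circle labeled $y$ a weight $\theta(y)\in\mathbb Z/2$. Give $B$ a weight $\kappa(y,z)$, where $y,z$ label the circles $2,3$, and give all other moves weight $0$. Relations containing $S$ do not occur on such a surface.
\begin{itemize}
\item On a pair of pants, take $\theta=0$ and $\kappa(y,z)=\lambda(y+z)$, with $\lambda\ne0$ linear. The braid relation and all our relations other than 1.d) have total weight $0$. Relation 1.d) has weight $\lambda(z)$.
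\item On a four-holed sphere, take three boundary circles as a basis of $H$, and put
\[
\theta(y)=y_1y_2y_3,\qquad \kappa(y,z)=y_1z_2z_3+z_1y_2z_3+z_1z_2y_3.
\]
Then $\kappa$ is linear in $y$, $\kappa(z,z)=\theta(z)$, and $\kappa(y,z)+\kappa(z,y)=\theta(y+z)+\theta(y)+\theta(z)$. Hence all relations other than 3.b$'$) have weight $0$. Relation 3.b$'$) has weight $1$ when its twist is about the fourth boundary circle.
\end{itemize}
So neither 1.d) nor 3.b$'$) follows from the remaining relations.

\section{Proof that the equations are sufficient}

\subsection{Two lemmas}

We write \emph{1-connected} for connected and simply connected. The first lemma is a standard criterion, of the kind used in \cite{BK,BP}.

Let $X$ and $Z$ be 2-complexes. Suppose that the vertices of $X$ are distributed among disjoint 1-connected subcomplexes $X_z$, the \emph{fibers}, one for each vertex $z$ of $Z$. Call two paths in $X$ \emph{equivalent} if they become homotopic when each fiber is collapsed to a point. Suppose also that each edge $zz'$ of $Z$ is given a nonempty family of paths from $X_z$ to $X_{z'}$, its \emph{lifts}.

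\begin{lemma}\label{fib}
Assume that $Z$ is 1-connected and that
\begin{enumerate}
\item[(a)] every edge of $X$ lies in a fiber or is a lift;
\item[(b)] any two lifts of the same edge are equivalent;
\item[(c)] for each 2-cell of $Z$, some lifts of its edges, joined by paths in the fibers, form a null-homotopic loop.
\end{enumerate}
Then $X$ is 1-connected.
\end{lemma}

\begin{proof}
Collapsing the fibers gives a complex $\bar X$ with the same $\pi_0$ and $\pi_1$ as $X$. By (b) and (c), a choice of lifts extends to a map $Z\to\bar X$, which is bijective on vertices. By (a) and (b), every edge loop of $\bar X$ is homotopic to the image of a loop of $Z$.
\end{proof}

Let $\Sigma$ be connected, of genus at least $2$, with a boundary circle $\partial_0$. Consider the embedded arcs with both ends on $\partial_0$ that do not cut off a disk. Their isotopy classes, with ends free to slide, are the vertices of the \emph{arc complex} $\mathcal A$. Its simplices are the families that can be realized disjointly.

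\begin{lemma}[Harer, Hatcher]\label{arcs}
The complex $\mathcal A$ is 1-connected.
\end{lemma}

\begin{proof}
Fix an oriented arc $u$. Represent an edge loop by arcs $v_1,\dots,v_n$, with cyclically consecutive arcs disjoint, crossing $u$ transversely at distinct points. Suppose that the first crossing along $u$ lies on $v_i$. Follow $u$ almost up to this point, then turn left or right and run parallel to $v_i$. At least one of the two resulting arcs, say $v_i'$, does not cut off a disk, because $v_i$ is their product once $\partial_0$ is collapsed to a point.

The arc $v_i'$ misses $v_{i-1}$, $v_i$ and $v_{i+1}$. So replacing $v_i$ by $v_i'$ is a homotopy of the loop, and it lowers the number of crossings. When no crossings remain, the loop lies in the star of $u$ and contracts. The same surgery joins any vertex to $u$.
\end{proof}

\subsection{The groupoid of markings}\label{markings}

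Let every component of $\Sigma$ have negative Euler characteristic. A \emph{multicurve} is a set of distinct isotopy classes of disjoint simple closed curves, none null-homotopic or boundary parallel. A \emph{marking} is a multicurve that cuts $\Sigma$ into pairs of pants.

Deleting a curve $c$ from a marking creates a four-holed sphere or a one-holed torus. An \emph{elementary move} replaces $c$ by a curve $c'$ in this surface, with intersection number $2$ in the first case (type $F$) and $1$ in the second (type $S$). The surface is the \emph{support} of the move. Supports are always taken in $\Sigma$ cut open along the curves that stay fixed.

The complex $\Gamma_0(\Sigma)$ has the markings as vertices and the elementary moves as edges. It has four kinds of 2-cells.
\begin{itemize}
\item \emph{Triangles}: three mutually adjacent markings that differ in one curve.
\item \emph{Squares}: two commuting moves with disjoint supports.
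\item \emph{Pentagons}: the support is a sphere with holes $1,\dots,5$ along its equator. If $c_i$ surrounds the holes $i,i+1$ and the equatorial arc between them, the vertices are $\{c_i,c_{i+2}\}$, $i\in\mathbb Z/5$.
\item \emph{Hexagons}: the support is a two-holed torus, and the vertices are
\[
\{a,a'\},\ \{a,d\},\ \{b,d\},\ \{b,b'\},\ \{b,d'\},\ \{a',d'\}.
\]
Here $b$ crosses each of $a,a'$ once, and $d,d'$ bound neighborhoods of $a\cup b$ and $a'\cup b$.
\end{itemize}

A model for the hexagon is $\mathbb R^2/\mathbb Z^2$ with holes at $(0,\frac12)$ and $(\frac12,\frac12)$. The curves $a,a'$ are $x=\pm\frac14$, the curve $b$ is $y=0$, and $b'$ follows $y=\frac12$, passing above one hole and below the other.

For the four-holed sphere and the one-holed torus, curves are classified by their slopes, and $\Gamma_0$ is the Farey triangulation, which is contractible. Two of its vertices have at most two common neighbors. So the two choices of $b'$ in the model are the only ones, and $(x,y)\mapsto(-x,-y)$ exchanges them. By change of coordinates, any two hexagons are therefore related by an orientation preserving homeomorphism of their supports. The same holds for pentagons, and for edges or triangles of the same type.

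\begin{theorem}\label{pants}
The complex $\Gamma_0(\Sigma)$ is 1-connected.
\end{theorem}

The proof occupies the next two subsections. For a multicurve $m$, let $\Gamma_0(m)$ be the subcomplex spanned by the markings that contain $m$. Because of the squares, it is the 2-skeleton of the product of the complexes of the components of $\Sigma$ cut along $m$. It is 1-connected if these are. In particular we may assume $\Sigma$ connected.

\subsection{Adding a hole}

Let $\Sigma^\circ$ be $\Sigma$ with a small disk around an interior point $p$ removed. We call the new boundary circle \emph{the hole}.

\begin{proposition}\label{hole}
\emph{(i)} If $\partial\Sigma\neq\emptyset$ and $\Gamma_0(\Sigma)$ is 1-connected, then so is $\Gamma_0(\Sigma^\circ)$.

\emph{(ii)} If $\Sigma$ is closed and $\Gamma_0(\Sigma^\circ)$ is 1-connected, then so is $\Gamma_0(\Sigma)$.
\end{proposition}

\begin{proof}
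Give $\Sigma$ a hyperbolic metric with geodesic boundary, and represent its curves by geodesics. The \emph{lines} of a multicurve $m$ are the components of the preimage of $m\cup\partial\Sigma$ in the universal cover. They cut the cover into \emph{chambers}, which are adjacent in the pattern of a tree.

An interior point $z$ of the cover is a homotopy class of paths starting at $p$. Dragging the hole along such a path identifies $\Sigma^\circ$ with $\Sigma$ holed at the image of $z$. On isotopy classes of curves this identification depends only on $z$. We call it \emph{putting the hole at $z$}.

\smallskip
\emph{Vertices.} Let $\mu$ be a marking of $\Sigma$ and $\ell$ one of its lines. Put the hole next to $\ell$, and add a parallel copy of the curve under $\ell$, so that the hole lies between the two copies. This gives a marking $(\mu,\ell)$ of $\Sigma^\circ$.

Every marking of $\Sigma^\circ$ arises in this way, exactly once. Indeed, filling the hole turns its pair of pants into an annulus, and collapsing this annulus gives a marking $\mu$ of $\Sigma$. An isotopy that makes $\mu$ geodesic and the annulus thin drags the hole next to a line $\ell$. This line is determined by the marking, since it is the axis of the element of $\pi_1(\Sigma,p)$ that goes around the annulus.

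\smallskip
\emph{Fibers.} Put the hole in a chamber $U$ of $\mu$. The pair of pants under $U$ becomes a four-holed sphere. Its curves give a Farey complex $\Phi_U\subset\Gamma_0(\Sigma^\circ)$. By the previous step, applied to this pair of pants, the vertices of $\Phi_U$ are the $(\mu,\ell)$ with $\ell\subset\partial U$. Let the fiber $X_\mu$ be the union of the $\Phi_U$. It consists of contractible complexes joined at vertices in the pattern of a tree, so it is 1-connected.

\smallskip
\emph{Lifts.} If the support of a move of $\Sigma^\circ$ contains the hole, it is a four-holed sphere, because $\Sigma$ is not a torus. The move then lies in some $\Phi_U$. Any other move has the form $(\mu,\ell)\to(\nu,\ell)$, where $\mu\to\nu$ is a move of $\Sigma$ and $\ell$ is a line of $m=\mu\cap\nu$. We call it the lift of $\mu\to\nu$ at $\ell$.

We claim that the lifts at any two lines $\ell,\ell'$ of $m$ are equivalent. Let $\mu\to\nu$ replace $c$ by $c'$, with support $Y$. We may assume that $\ell$ and $\ell'$ bound the same chamber $V$ of $m$. If $V$ lies over a pair of pants, join $(\mu,\ell)$ to $(\mu,\ell')$ in $\Phi_V$. The moves of this path commute with $c\to c'$, so a row of squares gives the equivalence.

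Otherwise $V$ lies over $Y$. The graph $c\cup c'$ cuts $Y$ into collars of its boundary circles. Its preimage therefore cuts $V$ into strips, one along each line of $\partial V$. We may assume that the strips of $\ell$ and $\ell'$ share an edge and, by symmetry, that this edge lies over $c$. Put the hole in the middle of this edge.
\begin{itemize}
\item Let $Y$ be a four-holed sphere. Draw its boundary circles along the equator, and $c,c'$ as great circles through the poles. The new hole is then a fifth hole on the equator, and this defines a pentagon. Two of its sides keep fixed a curve surrounding the new hole and one of its two neighbors. They are the lifts at $\ell$ and $\ell'$.
\item Let $Y$ be a one-holed torus. Let $a,a'$ be copies of $c$ passing on either side of the hole, and let $b=c'$. This defines a hexagon. Its two sides of type $S$ are the lifts at $\ell$ and $\ell'$.
\end{itemize}
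In both cases the remaining sides have the hole in their supports, so they lie in fibers. This proves the claim.

\smallskip
\emph{Proof of} (i). Let $\ell_0$ be a line over $\partial\Sigma$. The map $\mu\mapsto(\mu,\ell_0)$ sends every 2-cell to a 2-cell. So all the conditions of Lemma~\ref{fib} hold, with $Z=\Gamma_0(\Sigma)$.

\smallskip
\emph{Proof of} (ii). A marking of $\Sigma$ has at least three curves, so every edge has a lift. As the fibers are connected, every loop of $\Gamma_0(\Sigma)$ is the image of a loop under the surjection $(\mu,\ell)\mapsto\mu$. It remains to see that this map extends over each 2-cell. If the support of the cell does not contain the hole, its boundary maps to the boundary of a 2-cell. If it does, the image markings have all curves but at most one in common, so they lie in a Farey complex.
\end{proof}

\subsection{Higher genus}

\begin{proof}[Proof of Theorem~\ref{pants}]
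Let $\Sigma$ have genus $g$ and $n$ boundary circles. By Proposition~\ref{hole}(ii) we may assume $n\ge1$. For $g\le1$ the theorem follows from Proposition~\ref{hole}(i), starting with the pair of pants and the one-holed torus. Let $g\ge2$. By induction on $3g-3+n$, the complex $\Gamma_0(m)$ is 1-connected for every nonempty multicurve $m$.

We apply Lemma~\ref{fib}, with $Z$ the 2-skeleton of $\mathcal A$. For a simplex $\sigma$ of $Z$, let $N_\sigma$ be a regular neighborhood of $\partial_0$ and the arcs of $\sigma$. Let $m_\sigma$ be the multicurve given by the boundary circles of $N_\sigma$ that are neither null-homotopic nor boundary parallel.

The surface $N_\sigma$ has Euler characteristic at least $-3$ and at least two boundary circles, so its genus is at most $1$. If $m_\sigma$ were empty, $\Sigma$ would be obtained from $N_\sigma$ by attaching disks and collars, and would have the same genus. Hence $m_\sigma\ne\emptyset$, and $X_\sigma=\Gamma_0(m_\sigma)$ is 1-connected. Nested simplices have nested neighborhoods, whose multicurves do not cross. Therefore
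\begin{equation}\label{chain}
X_{\sigma_0}\cap\dots\cap X_{\sigma_k}\ \text{ is nonempty and 1-connected whenever }\ \sigma_0\subset\dots\subset\sigma_k .
\end{equation}

In any marking, the pair of pants adjacent to $\partial_0$ contains exactly one vertex $u$ of $\mathcal A$, and is isotopic to $N_u$. So the complexes $X_u$ partition the markings, and we take them as fibers. The lifts of an edge $uv$ are the paths in $X_{uv}$ from $X_u$ to $X_v$. By \eqref{chain} they exist and are all equivalent, which is condition (b).

A move that does not lie in a fiber is supported in a four-holed sphere adjacent to $\partial_0$. Its two curves surround disjoint equatorial arcs from $\partial_0$ to the two neighboring holes. The corresponding vertices $u,v$ of $\mathcal A$ run along these arcs, around the holes and back. So they are disjoint, and $N_{uv}$ is isotopic to the support. The move is thus a lift of $uv$, which is condition (a).

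Finally, let $uvw$ be a triangle. By \eqref{chain}, the lifts of its sides and the paths joining them in the fibers can all be chosen in $X_{uvw}$. This complex is simply connected, which gives condition (c).
\end{proof}

\subsection{Rigid structures}

We turn to Theorem~\ref{complex}. By DC we may keep the components of $\Sigma$ in a fixed order and treat them one at a time, so let $\Sigma$ be connected. In this subsection and the next, $\chi(\Sigma)<0$. Let $\Gamma'(\Sigma)\subset\Gamma(\Sigma)$ be spanned by the rigid structures without disks or annuli.

\begin{proposition}\label{reduced}
The complex $\Gamma'(\Sigma)$ is 1-connected.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{fib} with $Z=\Gamma_0(\Sigma)$. The fiber over a marking consists of the rigid structures on it, with the moves $T,R,B,P$. The lifts are the edges $F^{\pm1}$ and $S^{\pm1}$.

\smallskip
\emph{Fibers.} The moves $R,B,P$ realize all numberings and orderings. Two structures with the same marking, numberings and ordering differ by a unique element of the free abelian group generated by the twists. So the fibers are connected. Modulo twists, relations 1.b)--d) read $B^2=R^3=(RB)^2=1$, which is a presentation of the symmetric group on three letters. Together with group 4 and DC, they turn any loop in a fiber into a closed word in the twists. Such a word is null-homotopic, because twists commute.

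\smallskip
\emph{Cells.} Relations 3.a), 3.b), 3.c) and 3.d) project to a pentagon, a triangle of type $F$, a triangle of type $S$ and a hexagon (see Section~\ref{remarks}). By the change of coordinates in Section~\ref{markings}, every such cell is obtained in this way, and every edge has a lift. Squares lift to DC-cells. This gives (c), and (a) is clear.

\smallskip
\emph{Edges.} It remains to compare the lifts of a move $c\to c'$ with support $Y$. By group 2, an edge $F^{-1}$ or $S^{-1}$ is equivalent to an edge $F$ or $S$, so we consider only the latter. By DC we may reorder the pieces, change the structure outside $Y$, and twist about $\partial Y$. Up to these changes, a lift is determined by its initial numbering in $Y$: the only other freedom is to twist about $c$, and this would change $c'$.

For type $S$ there are two numberings. By 2.b), the edge $r\to Sr$ is equivalent to $S^2r\to S^3r$, which has the other numbering.

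For type $F$ the numbering is given by the cyclic order of the four boundary circles of $Y$. Two cyclic orders, opposite to each other, are compatible with $c$ and $c'$. Write $b=B^{(1)}$ and omit twists about $\partial Y$. Relations 3.b) and 3.b$'$) read
\[
FbF=b^{-1}F^{-1}b^{-1},\qquad Fb^{-1}F=bF^{-1}b .
\]
Multiplying them and using $F^2=P$, we get
\[
F\,(bPb^{-1})\,F=b^{-1}Pb .
\]
The paths $bPb^{-1}$ and $b^{-1}Pb$ lie in fibers. So the first $F$-edge on the left is equivalent to the reverse of the second. The two have opposite cyclic orders, because $bPb^{-1}$ reverses the order and $F$ preserves it. This proves (b).
\end{proof}

\subsection{Disks and annuli}

\begin{proposition}\label{hyperbolic}
If $\chi(\Sigma)<0$, then $\Gamma(\Sigma)$ is 1-connected.
\end{proposition}

\begin{proof}
The \emph{height} of a rigid structure is its number of disks and annuli. Only $A$ changes the height. A \emph{descent} is a move $A$ or $E$. Every structure of positive height has a descent, so $\Gamma(\Sigma)$ is connected.

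Let $\gamma$ be a path at constant height $h>0$, and let $\delta,\delta'$ be descents at its initial and final vertices. We say that $\gamma$ \emph{can be lowered} if $\delta'\gamma\delta^{-1}$ is homotopic to a path of height less than $h$. The choice of descents does not matter. Indeed, two descents at one vertex either involve disjoint pieces and commute (DC and 5.c), or remove two disks on the same pair of pants and agree (5.a). It follows that products and inverses of paths that can be lowered can be lowered too.

We show that every edge at height $h$ can be lowered. This follows from DC for $T$ and $P$, and for any move that is disjoint from some descent. It holds for $D$ because $E=AD$. In the remaining cases there is no annulus, and the move acts on a pair of pants $Y$ with a disk attached.
\begin{itemize}
\item[$R$:] This follows from the definition of $D$ and from 1.c).
\item[$S$:] This does not occur, since $\Sigma$ is not a torus.
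\item[$F$:] If the disk is on a circle numbered $2$, use 5.b). If it is on a circle numbered $3$, it has number $2$ after the move. Then the next $F$-edge can be lowered, and $F^2=P$.
\item[$B$:] By 1.a), 1.b) and 1.d), if $B$ can be lowered for one choice of legs in $Y$, it can be lowered for all. Since $\chi(\Sigma)<0$, some other pair of pants is adjacent to $Y$, and by DC we may renumber it. So we may assume that the two form $(f_1,f_2\,|\,f_3,f_4)$, with $Y$ first and $f_1$ leading to the disk. Now apply 3.b). By \eqref{FB}, its second and third $B$-moves take place while the disk is attached to the other pair of pants. Thus all edges of this relation except the first can be lowered, and hence so can the first.
\end{itemize}
(The last case is the usual proof that braiding with the unit object is trivial \cite{JS}.)

Take a loop based at height $0$, with maximal height $h>0$. Each maximal segment at height $h$ is entered by $A^{-1}$ and left by $A$, so it can be replaced by a lower path. By induction the loop is homotopic into $\Gamma'(\Sigma)$, where it contracts by Proposition~\ref{reduced}.
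\end{proof}

\subsection{The four remaining surfaces}

\begin{proposition}\label{small}
If $\Sigma$ is a torus, an annulus, a disk or a sphere, then $\Gamma(\Sigma)$ is 1-connected.
\end{proposition}

\begin{proof}
We treat the surfaces in this order, so that the result is known for $\Sigma^\circ$ and $\Sigma^{\circ\circ}$. Filling the hole with a disk, placed last in the ordering, defines a map $j:\Gamma(\Sigma^\circ)\to\Gamma(\Sigma)$. Its image contains every structure that has a disk and at least one other piece. It also contains every edge between two such structures that does not involve the last disk. Call a path \emph{good} if it is homotopic to the image of a path under $j$.

\smallskip
\emph{Products of good paths are good, and good loops are null-homotopic.} Two vertices with the same image differ by an element of the kernel of $\mathcal M(\Sigma^\circ)\to\mathcal M(\Sigma)$. This kernel is generated by the twist about the hole, together with the quotient of the two boundary twists when $\Sigma$ is an annulus. The corresponding loops of twists in $\Gamma(\Sigma)$ are null-homotopic by DC. (For the annulus, first transport the loop to the structure with a single piece; boundary twists commute with all moves.) Both assertions now follow, since $\Gamma(\Sigma^\circ)$ is 1-connected.

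\smallskip
\emph{Reorderings of structures in the image of $j$ are good.} It suffices to consider the transposition $P$ of the last two disks, in a structure with at least one further piece, as only such structures will be reordered below. This transposition commutes with the moves of $\Gamma(\Sigma^{\circ\circ})$, which is connected. So we may assume that the two disks are attached to one pair of pants, and that there is some other piece. Then 5.a) reads $EP=E$, where on both sides $E$ removes the next to last disk. These moves $E$ are good, so $P$ is good.

\smallskip
\emph{Conclusion.} At any circle of any structure we can insert a pair of pants with a disk, by $E^{-1}$. This leads into the image of $j$, so $\Gamma(\Sigma)$ is connected.

Given a loop, first use 5.d) to remove any $S$-move on an annulus. Each remaining edge keeps some circle, and commutes with an insertion at that circle. The translated edge does not involve the new disk, so it is good. At a vertex of the loop, the two adjacent edges may use different insertions $r\to r_1$ and $r\to r_2$. These commute, so the path $r_1\leftarrow r\to r_2$ is homotopic to $r_1\to r_{12}\leftarrow r_2$. Each half of the latter leaves one inserted disk and its pair of pants untouched, so it is good. The loop is therefore freely homotopic to a good loop, and contracts.
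\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{complex}]
By Propositions~\ref{hyperbolic} and~\ref{small}, $\Gamma(\Sigma)$ is 1-connected for every $\Sigma$. A mapping class that preserves a cell fixes the vertex at which the cell is based. It then has a representative that fixes all the circles and legs of this rigid structure. These cut $\Sigma$ into disks, so the class is trivial by the Alexander trick.
\end{proof}

\end{document}
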